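# On the Shell Orderings $\alpha n+l$ of a Central Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch has argued that $3n+l$, which was proposed to label the electronic shells of sodium clusters, is not the quantum number of any central potential. We prove a stronger statement and determine its range of validity. For every $\alpha>2$ there is a finite $N_0$ such that no central potential, however irregular, has its levels with $\alpha n+l\le N_0$ even in the order of increasing $\alpha n+l$. For every $\alpha\le2$, any finite number of shells can be made exactly degenerate by a smooth potential.

## I. INTRODUCTION

The valence electrons of a simple metal cluster are commonly modelled as independent particles in a spherical well. Their levels $\epsilon_{n,l}$ are labelled by the number $n$ of radial nodes and the angular momentum $l$. The magic numbers of sodium clusters suggest that levels with equal $3n+l$ form a shell [1]. Similar rules describe the hydrogen atom ($n+l$), the isotropic oscillator ($2n+l$), and the filling of atomic shells (Madelung's rule, $n+2l$ in this notation). One is led to ask which numbers $\alpha n+l$ a central potential can produce.

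In classical mechanics, Bertrand's theorem [2] singles out the Kepler and oscillator potentials. For the quantum problem, Koch [3] excluded two mechanisms for a $3n+l$ degeneracy, a classical Lie algebra and shape invariance. He also found no such potential in a numerical search started from Woods–Saxon wells. As he noted, arguments tied to a mechanism give no general proof and leave near degeneracy open.

Later quantum versions of Bertrand's theorem also start from an ansatz or a factorization [4,5]. The level-ordering theorems of Baumgartner, Grosse and Martin [6] require $\nabla^2V$ or $(V'/r)'$ to have one sign. Effective quantum numbers linear in $n$ and $l$ have been derived semiclassically [7], and the potentials of Demkov and Ostrovsky [8] give such degeneracies at zero energy. None of these works decides what an unrestricted potential can do with finitely many shells, which is all that an experiment sees.

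We answer this question for every $\alpha>0$. In units with $\hbar^2/2m=1$ the radial Hamiltonians are

$$H_l=-\frac{d^2}{dr^2}+V(r)+\frac{\lambda_l}{r^2},\qquad \lambda_l=l(l+1).\tag{1}$$

A *central potential* is any real, locally integrable $V$ on an open subinterval of $(0,\infty)$ for which $H_0$ is bounded below on compactly supported functions. The $\epsilon_{n,l}$ are the min–max values over such functions. Below the essential spectrum they are the eigenvalues of the Friedrichs extension. Hard walls, multiple wells and arbitrarily fast oscillations are allowed.

We call the levels *ordered up to $N$* if

$$\epsilon_{n,l}<\epsilon_{n',l'}\quad\text{whenever}\quad \alpha n+l<\alpha n'+l'\le N.\tag{2}$$

This asks only that the shells do not overlap. They may be broad, and the gaps between them may be arbitrarily small.

**Theorem 1.** *For every $\alpha>2$ there is an $N_0(\alpha)<\infty$ such that no central potential has its levels ordered up to $N_0(\alpha)$.*

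**Theorem 2.** *Let $0<\alpha<2$ and let $S$ be a finite set of pairs $(n,l)$. There are a strictly increasing function $F$ and an $\eta>0$ with the following property. If $|e_{n,l}-F(\alpha n+l)|<\eta$ on $S$, then for some $V\in C_0^\infty(0,\infty)$ and some constant $\tau$,*

$$\epsilon_{n,l}=e_{n,l}-\tau<0\qquad\text{for all }(n,l)\in S.$$

The oscillator covers $\alpha=2$, so the classification in Table I is complete.

| rule | example | shells up to a given large $N$ |
|---|---|---|
| $\alpha<2$ | $n+2l$, $\;n+l$, $\;3n+2l$ | can be exactly degenerate |
| $\alpha=2$ | $2n+l$ | exactly degenerate for the oscillator |
| $\alpha>2$ | $3n+l$, $\;4n+l$ | cannot even be ordered |

*Table I. Shell rules $\alpha n+l$ that central potentials can realize.*

First we show that (2) keeps the Regge trajectories apart (Sec. II) and forces levels to exist near the origin (Sec. III). Next we deduce that the potential is transparent over many wavelengths (Sec. IV). A finite-interval form of the Deift–Simon inequality for the rotation number [9] then gives $\alpha\le2$ (Sec. V). Finally we prove Theorem 2 by imitating a solvable curved-space oscillator with a rapidly oscillating potential (Sec. VI).

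## II. REGGE TRAJECTORIES

In Secs. II–V we fix $\alpha>2$ and assume (2) with $N$ large. Unless marked otherwise, constants depend only on $\alpha$. The levels are limits of Dirichlet eigenvalues on compact subintervals, and (2) is a finite set of strict inequalities. We may therefore work on an interval $[a,b]\subset(0,\infty)$ with Dirichlet conditions.

Put $f_l=\epsilon_{0,l}$ and $M=\lfloor N-\alpha\rfloor-3$. For integers $0\le m\le M+3$,

$$\epsilon_{n,l}<f_m\ \text{ if }\ \alpha n+l<m,\qquad \epsilon_{n,l}>f_m\ \text{ if }\ \alpha n+l>m.\tag{3}$$

For the second statement, lower $n$ or $l$ stepwise until $m<\alpha n+l\le m+\alpha$, and use that the levels increase with $n$ and $l$. Let $\mathcal N_l(E)$ count the levels of $H_l$ strictly below $E$. Then (3) gives, for $m\le M+2$,

$$\frac{(m-l)_+}{\alpha}\le\mathcal N_l(E)\le\frac{(m-l)_+}{\alpha}+2,\qquad f_m\le E\le f_{m+1}.\tag{4}$$

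We now treat the centrifugal coupling as the eigenvalue. The operator $r^2(H_0-E)$ is self-adjoint in $L^2(r^{-2}dr)$. Denote its eigenvalues by $-\Lambda_0(E)<-\Lambda_1(E)<\dots$. These Regge trajectories are analytic and increasing in $E$, and $\Lambda_n(\epsilon_{n,l})=\lambda_l$. Since $\alpha>2$, condition (2) contains $\epsilon_{n,l+2}<\epsilon_{n+1,l}$. Hence, for $E\le f_{M+2}$,

$$\Lambda_{n+1}(E)\ge\lambda_l\quad\Longrightarrow\quad\Lambda_n(E)>\lambda_{l+2}.\tag{5}$$

In particular, $\Lambda_n-\Lambda_{n+1}>2l+4$ when $\lambda_l\le\Lambda_{n+1}<\lambda_{l+1}$.

We use this separation to show that no single shell spacing takes up a fixed fraction of the spectrum. Write $T=\Lambda_0$ and $G=\Lambda_0-\Lambda_1$. Let $\psi_n$ be the real orthonormal eigenfunctions, and put $A_n=\langle\psi_n,r^2\psi_0\rangle$ and $\Sigma=\sum_nA_n^2$. Perturbation theory in $E$ gives

$$T'=A_0,\qquad T''=2\sum_{n\ge1}\frac{A_n^2}{T-\Lambda_n}.$$

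Evaluating the quadratic form on $r^2\psi_0$ gives a commutator sum rule (compare [10]):

$$\sum_{n\ge1}(T-\Lambda_n)A_n^2=\int(2r)^2\psi_0^2\,dr=4\Sigma .$$

It follows that $\Sigma-T'^2\le4\Sigma/G$ and $T''\le8\Sigma/G^2$. For $G>4$ we obtain

$$0\le\frac{d\ln T'}{dT}\le\frac{8}{G(G-4)}.\tag{6}$$

Consider an interval $I=[\epsilon_{1,l},\epsilon_{1,l+1}]$ with $l\ge1$ and $\epsilon_{1,l}\le f_M$. On $I$, (3) and (5) give $\lambda_l\le T\le\lambda_{l+\lfloor\alpha\rfloor+2}$ and $G>2l+4$. So $T$ varies by $O(l)$, and by (6) $\ln T'$ varies by $O(1/l)$. Thus $T$ differs from its chord by $O(1)$.

The sum $\Lambda_0+\Lambda_1$ is convex in $E$ by the variational principle. Therefore $G=2T-(\Lambda_0+\Lambda_1)$ is at least its own chord minus $O(1)$. At both ends of $I$ we have $G>4l+6$ by (5). Consequently

$$G\ge4\sqrt T-C\qquad\text{for }\epsilon_{1,1}\le E\le f_M.$$

Choose an integer $l_0=l_0(\alpha)>\alpha+1$ so large that the right side of (6) is at most $3/(4T)$ for $\lambda_{l_0}\le T\le\lambda_M$. On this range $\beta(T)=dE/dT$ decreases and $T^{3/4}\beta(T)$ increases. For $l_0\le l<M$ we get

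$$f_{l+1}-f_l\le(2l+2)\beta(\lambda_l)\le CM^{3/2}\beta(\lambda_M),$$

whereas $f_M-f_{l_0}\ge(\lambda_M-\lambda_{l_0})\beta(\lambda_M)$.

We rescale $r$ and add a constant to $V$ so that $f_{l_0}=0$ and $f_M=2$. We have then shown that

$$\Delta\equiv\max_{l_0\le l<M}(f_{l+1}-f_l)\le CM^{-1/2}.\tag{7}$$

Since $f_{l_0+1}-f_{l_0}\ge2/b^2$, we also have $b^2\ge2/\Delta$.

From now on we write

$$H=H_{l_0}\ge0,\qquad H(p)=H+\frac p{r^2},\qquad p_l=\lambda_l-\lambda_{l_0}.$$

We call $p$ a *Regge value* at energy $E$ if $E$ is an eigenvalue of $H(p)$. By (5), the Regge values in $[-6,\infty)$ are more than $4$ apart for $E\le2$. By (4), the spectral shift $\xi_l=\mathcal N_{l_0}-\mathcal N_l$ satisfies, for $l\ge l_0$ and $0\le E\le2$,

$$\xi_l(E)\le\frac{l-l_0}{\alpha}+2,\qquad\text{and}\qquad\xi_l(E)\ge\frac{l-l_0}{\alpha}-2\ \text{ if }E\ge f_l.\tag{8}$$

## III. LEVELS NEAR THE ORIGIN

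Let $\nu(R,E)$ count the Dirichlet eigenvalues of $H$ on $(a,b)\cap(0,R)$ that lie below $E$. We shall repeatedly use that an extra Dirichlet condition at one point lowers an eigenvalue count by $0$ or $1$.

For an upper bound, take $l=l_0+\lceil R\sqrt E\,\rceil$. Then $p_l\ge ER^2$, so $H(p_l)\ge E$ on $r<R$. Cutting at $R$ gives $\nu(R,E)\le\xi_l(E)+1$, and hence

$$\nu(R,E)\le R\sqrt E+4,\qquad0\le E\le2.\tag{9}$$

We also need a lower bound. Fix $0<\delta<1$, and let $\Pi$ project onto the levels of $H$ below $\delta$. For a bounded potential $X$, define

$$\Phi(X)=\operatorname{Tr}(\delta-H-X)_+.$$

This is the integral of the counting function of $H+X$ over $E<\delta$. The variational principle gives

$$\Phi(X)\ge\Phi(0)-\operatorname{Tr}(X\Pi).\tag{10}$$

First take $X=-\delta\,1_{r<R}$. Cutting at $R$ shows that

$$\Phi(X)-\Phi(0)\le2\delta\,[\nu(R,2\delta)+1].$$

By (9) and (10), $\operatorname{Tr}(1_{r<R}\Pi)\le13R$ for $R\ge1$. Integration by parts then yields $\operatorname{Tr}(r^{-2}1_{r>R_0}\Pi)\le26/R_0$ for $R_0\ge1$.

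Next take $X=p_l\,r^{-2}1_{r>R_0}$, and suppose that $\nu(R_0,\delta)\le1$. Below $\delta$, the counting functions of $H+X$ and $H(p_l)$ then differ by at most $2$. With (10) this gives

$$\int_0^\delta\xi_l(E)\,dE\le2\delta+\frac{26\,p_l}{R_0}.$$

Choose $l=l_0+\lceil8\alpha\rceil$. For large $N$, (7) gives $f_l\le\delta/2$, so the left side is at least $3\delta$ by (8). This is impossible if $R_0>26p_l/\delta$.

Thus there is an $R_0=R_0(\delta)$, independent of $V$ and $N$, such that

$$\nu(R_0,\delta)\ge2\qquad\text{for all sufficiently large }N.\tag{11}$$

In particular $a<R_0$.

## IV. TRANSPARENCY

A strong barrier outside $R_0$ would trap a Regge value. That value would hardly move with $E$, and the other trajectories would have to cross it. We now turn this observation into a bound on the growth of solutions.

Put $Q=R_0^2$ and $K=\lceil2\alpha\rceil+2$. Throughout this section $N$ is large, depending on $\delta$, and

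$$\delta\le E\le1,\qquad R>R_0,\qquad K\Delta R^2\le\tfrac12.\tag{12}$$

Then $R<b$. Let $u(r;z,p)$ solve $H(p)u=zu$ with $u(a)=0$ and $u'(a)=1$. For real parameters, let $\theta(r;z,p)$ be its Prüfer angle, so that $\cot\theta=u'/u$ and $\theta(a)=0$.

Fix $p\in[-1,Q+1]$ and choose $l\ge l_0$ with $p_l\le p+2\le p_{l+1}$. Let $f_m\le E<f_{m+1}$. By (7), $m\ge l$ and $m+K\le M$ for large $N$. By (4),

$$\mathcal N_{l+1}(f_{m+K})\ge\frac{m+K-l-1}{\alpha}>\mathcal N_l(E).$$

Hence $H(p+2)$ has an eigenvalue $E'\in[E,E+K\Delta]$. At this energy $p+2$ is a Regge value, so there is none in $(p-2,p+2)$. It follows that

$$\theta(b;E',p-1)-\theta(b;E',p+\tfrac32)<\pi .$$

The same inequality holds at $r=R$, because by Sturm comparison a difference of at least $\pi$ persists as $r$ increases. On $[a,R]$ we have $0\le E'-E\le1/(2r^2)$. A second comparison therefore gives

$$\theta(R;E,p-1)-\theta(R;E,p+1)<\pi.\tag{13}$$

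For the problem on $[a,R]$ at energy $E$, this has two consequences.

(a) With the Dirichlet condition at $R$, there are at most $Q+3$ Regge values in $[-1,Q+1]$.

(b) For each $p\in[-1,Q+1]$, some real boundary condition at $R$ leaves no Regge value in $[p-1,p+1]$.

Let $L=r^2(H-E)$ on $[a,R]$, and write $\|g\|_\rho^2=\int_a^\rho|g|^2r^{-2}dr$. By (11), the Dirichlet problem on $[a,R_0]$ has two positive Regge values $q_0\ne q_1$. Both are at most $Q$, since $H\ge0$ and $E\le1$.

Take a normalized combination $\phi$ of their eigenfunctions with $\phi'(R_0)=0$, and extend it by zero. It lies in the domain of $L$ for every boundary condition at $R$. The vectors $(L+q_0)\phi$ and $(L+q_1)\phi$ are orthogonal. Hence the spectral measure $\mu$ of $\phi$ for $-L$ satisfies

$$\int(t-q_0)(t-q_1)\,d\mu(t)=0 .$$

The integrand is at least $-Q^2/4$ everywhere and at least $1$ outside $[-1,Q+1]$. So this interval has measure at least $(1+Q^2/4)^{-1}$. By (a), for the Dirichlet condition $\mu$ has an atom at some $p\in[-1,Q+1]$ of mass at least

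$$\sigma=\big[(Q+3)(1+Q^2/4)\big]^{-1}.$$

Put $\zeta=p-i\eta$ with $\eta^2=\sigma/2$. The imaginary part of $\langle\phi,(L+\zeta)^{-1}\phi\rangle$ is at least $\sigma/\eta$ for the Dirichlet condition. It is at most $\eta$ for the boundary condition in (b).

Let $g$ be the difference of the two vectors $(L+\zeta)^{-1}\phi$. It solves the homogeneous equation and vanishes at $a$, so it is a multiple of $u(\cdot\,;E,\zeta)$. Moreover,

$$\|g\|_R\le\frac2\eta,\qquad \|g\|_{R_0}\ge|\langle\phi,g\rangle|\ge\frac{\sigma}{2\eta}.$$

Therefore

$$\|u(\cdot\,;E,\zeta)\|_R\le\frac4\sigma\,\|u(\cdot\,;E,\zeta)\|_{R_0}.\tag{14}$$

It remains to replace $\zeta$, which depends on $E$, by a fixed point. For $z=x+iy$ and complex $p$, introduce the flux and the local wave number,

$$J(r)=-\operatorname{Im}(\bar uu')=\int_a^r\Big(y-\frac{\operatorname{Im}p}{s^2}\Big)|u|^2ds,\qquad k(r)=-\operatorname{Im}\frac{u'}u=\frac{J}{|u|^2}.\tag{15}$$

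Where the bracket is positive on $[a,r]$, $u(r)\neq0$ and $k(r)$ is a positive harmonic function of $z$ and of $p$. We also have

$$\ln J=2\ln|u|+\ln k.\tag{16}$$

Take $z=E$ and a closed disc in $\operatorname{Im}p<0$ whose interior contains $-i$ and the segment $[-1,Q+1]-i\eta$. By Harnack's inequality, $\ln k(R)$ and $\ln k(R_0)$ have oscillation at most $C_\delta$ on this disc. By (16), the nonnegative function $\ln[J(R)/J(R_0)]$ is then within $C_\delta$ of a harmonic function of $p$. It is bounded at $\zeta$ by (14). Applying Harnack's inequality once more, we conclude that under (12)

$$\ln\frac{J(R;E,-i)}{J(R_0;E,-i)}\le C_\delta.\tag{17}$$

## V. ROTATION NUMBER

Suppose that Theorem 1 is false. Then there are potentials $V_j$ ordered up to $N_j\to\infty$. We normalize them as in Sec. II, so that $\Delta_j\to0$, and usually omit the index $j$.

We first show that they have asymptotically at least as many inner levels as a free particle. Precisely, if $R_j\to\infty$ and $R_j^2\Delta_j\to0$, then

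$$\liminf_{j\to\infty}\frac{\nu(R_j,E)}{R_j}\ge\frac{\sqrt E}{\pi},\qquad0<E\le1.\tag{18}$$

The argument adapts that of Deift and Simon for ergodic potentials [9], with (17) in place of a vanishing Lyapunov exponent.

Pass to a subsequence along which the lower limit is attained, and fix $0<\delta<E$. Put $R_1=\sqrt R$, which eventually exceeds $R_0(\delta)$. With $p=-i$, define

$$\Theta(z)=\int_{R_1}^Rk\,dr,\qquad\Gamma(z)=\ln\frac{J(R)}{J(R_1)}\ge0 .$$

Equation (15) gives $k\,(\ln J)'=y+r^{-2}$. By the Cauchy–Schwarz inequality,

$$\Theta(z)\,\Gamma(z)\ge y\,(R-R_1)^2,\qquad y>0.\tag{19}$$

The function

$$w(z)=\frac iR\int_{R_1}^R\frac{u'}u\,dr+i\gamma$$

is analytic for $y>-R^{-2}$, and $\operatorname{Re}w=\Theta/R>0$. Choose the real constant $\gamma$ so that $\operatorname{Im}w(i)=\Gamma(i)/2R$. Apply Harnack's inequality to $k(R)$ and $k(R_1)$ in the half plane $y>-R^{-2}$. Together with (16), it gives

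$$\operatorname{Im}w=\frac{\Gamma}{2R}+O\Big(\frac{\ln R}R\Big),\tag{20}$$

uniformly on bounded subsets of $y\ge0$.

Let $t_j=\max(1,|w_j(i)|)$. The functions $w_j/t_j$ form a normal family in $y>0$. Along a further subsequence, $w_j/t_j\to W$ locally uniformly and $t_j\to t\in[1,\infty]$. If $t=\infty$, then $|W(i)|=1$. From (19) and (20),

$$\operatorname{Re}W\ge0,\qquad\operatorname{Im}W\ge0,\qquad\operatorname{Im}W^2\ge y/t^2.\tag{21}$$

On the closed upper half disc with diameter $[\delta,1]$, we have $\operatorname{Im}w_j/t_j\ge-o(1)$. On the diameter it is $o(1)$, by (17) and (20). Near an interior point of the diameter, Poisson's formula bounds a positive harmonic function by its supremum on the diameter plus a constant times $y$ times its value at a fixed interior point. Hence $\operatorname{Im}W$ tends to zero at $(\delta,1)$.

By reflection, $W$ is analytic across this interval. There it is real and nonnegative, and (21) gives $(W^2)'\ge t^{-2}$. Thus

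$$tW(x)\ge\sqrt{x-\delta}\quad\text{on }(\delta,1),\qquad\text{if }t<\infty.\tag{22}$$

If $t=\infty$, then $W>0$ on $(\delta,1)$ except at isolated points.

To relate $W$ to a level count, let $v(r;z,p)$ be the solution with $v(R_1)=0$ and $v'(R_1)=1$. Put

$$\Theta_v(z,p)=-\int_{R_1}^R\operatorname{Im}\frac{v'}v\,dr=-\arg v(R).$$

For $p=-i$ and $y>0$, the quotient $u(r)/[u(R_1)v(r)]$ is never real for $r>R_1$. Otherwise a solution $u/u(R_1)-cv$ with real $c$ would vanish at $r$, although its flux is positive at $R_1$ and increasing. The argument of the quotient tends to $0$ as $r\downarrow R_1$. Hence

$$|\Theta(z)-\Theta_v(z,-i)|\le\pi .$$

For fixed $z$, the function $\Theta_v$ is positive and harmonic in the disc $|p|<yR_1^2$. By Harnack's inequality, $\Theta_v(z,-i)=[1+o(1)]\,\Theta_v(z,0)$.

Finally, let $e_n>0$ be the Dirichlet eigenvalues of $H$ on $[R_1,R]$, with counting function $\tilde\nu(e)\le\nu(R,e)$. The product formula $v(R;z,0)=v(R;0,0)\prod_n(1-z/e_n)$ gives

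$$\Theta_v(z,0)=\int\frac{y\,\tilde\nu(e)\,de}{(e-x)^2+y^2}.$$

So the Poisson integrals of the positive measures $\pi\tilde\nu(e)\,de/(R_jt_j)$ converge to $\operatorname{Re}W$. The measures therefore converge vaguely to $W(e)\,de$ on $(\delta,1)$. Since $\tilde\nu$ is increasing, for $0<\varepsilon<E-\delta$,

$$\liminf_j\frac{\pi\,\nu(R_j,E)}{R_jt_j}\ge\frac1\varepsilon\int_{E-\varepsilon}^EW(e)\,de .$$

If $t=\infty$, the right side is positive and the lower limit in (18) is infinite. If $t<\infty$, we use (22) and let $\varepsilon$ and $\delta$ tend to zero. This proves (18).

We can now compute how many levels the centrifugal barrier must displace. Fix an integer $P\ge2$. Let $l=l_j\to\infty$ so slowly that $l_j^2\Delta_j\to0$, and put

$$r_s=\sqrt{Pp_l/s},\qquad s=1,\dots,P.$$

For large $j$ these points lie in $(a,b)$. They cut it into intervals $I_0,\dots,I_P$, numbered from the outside inward, and $p_l/r^2\ge s/P$ on $I_s$. Let $\nu_s$ be the Dirichlet counting function of $H$ on $I_s$. Then

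$$\xi_l(E)\ge\sum_{s=0}^P\big[\nu_s(E)-\nu_s(E-s/P)\big]-P .$$

We integrate over $0<E<1$. Since $\nu_s$ is increasing and vanishes for $E\le0$,

$$\int_0^1\xi_l\,dE\ \ge\ \sum_{s=1}^P\int_{1-s/P}^1\nu_s\,dE-P\ \ge\ \frac1P\sum_{s=1}^{P}\nu\Big(r_s,1-\frac sP\Big)-2P .$$

In the last step we used $\sum_{s'\ge s}\nu_{s'}(E)\ge\nu(r_s,E)-P$.

Divide by $l$ and let $j\to\infty$. Equations (8) and (18), with $\sqrt{p_l}/l\to1$, give

$$\frac1\alpha\ \ge\ \frac1{\pi P}\sum_{s=1}^{P}\sqrt{\frac{1-s/P}{s/P}}\ \xrightarrow[P\to\infty]{}\ \frac1\pi\int_0^1\sqrt{\frac{1-x}x}\,dx=\frac12 .$$

This contradicts $\alpha>2$. Theorem 1 is proved.

## VI. OSCILLATING POTENTIALS

We now fix $0<\alpha<2$ and a finite set $S$. Constants may depend on both. Rapid oscillations of $V$ can increase the effective radial mass, which lets us imitate motion on a cone. We first find a solvable model whose levels in $S$ can be moved independently, and then approximate it by ordinary potentials. The passage from approximate to exact eigenvalues follows the strategy of Colin de Verdière [11].

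The model is a conical version of the Darboux III oscillator, one of Perlick's Bertrand systems [12], whose quantum spectrum was found in Ref. [13]. For small $\kappa>0$ put $\omega(q)=1+\kappa q^2$ and $\mu_l=(2l+1)/\alpha$, and consider

$$-\chi''+\Big(\frac{\mu_l^2-1/4}{q^2}+q^2\Big)\chi=E\,\omega\chi,\qquad q>0,\tag{23}$$

in $L^2(\omega\,dq)$ with the Friedrichs condition at the origin.

For $E<1/\kappa$ this is the equation of a radial oscillator with frequency $\Omega=\sqrt{1-\kappa E}$. The spectrum below $1/\kappa$ therefore consists of the simple eigenvalues

$$E=2k\Omega,\qquad\Omega=\sqrt{1+\kappa^2k^2}-\kappa k,\qquad k=2n+\mu_l+1 .$$

The normalized eigenfunctions are

$$\chi_{n,l}\propto q^{\mu_l+1/2}\,e^{-\Omega q^2/2}\,L_n^{\mu_l}(\Omega q^2).$$

Because $k=\frac2\alpha(\alpha n+l)+1+\frac1\alpha$, the eigenvalue is a strictly increasing function $F(\alpha n+l)$.

For $\kappa>0$ the squares $\chi_{n,l}^2$, $(n,l)\in S$, are linearly independent. Indeed, different shells have different $\Omega$. The behavior at infinity thus forces any linear relation to hold shell by shell. Within a shell the values of $l$ differ, and so do the leading powers at $q=0$.

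Choose a nonnegative, nonzero $\zeta\in C_0^\infty(1,2)$ and define

$$A_{ij}=\int\zeta\,\chi_i^2\chi_j^2\,\omega\,dq,\qquad i,j\in S .$$

The $\chi_i$ are real analytic, so this Gram matrix is invertible for $\kappa>0$. Its entries are analytic in $\kappa$ near $0$. Hence $\|A^{-1}\|\le C\kappa^{-d}$ for some integer $d\ge0$ and all small $\kappa>0$.

The potential term of (23) can be written as $\omega\,(U+\lambda_l/r^2)$, where

$$r(q)=\frac\alpha2\,q\sqrt\omega,\qquad\omega U=\frac{\alpha^{-2}-1/4}{q^2}+q^2 .$$

The approximation below requires $0<r'<\sqrt\omega$. Now

$$\frac{r'}{\sqrt\omega}=\frac\alpha2\cdot\frac{1+2\kappa q^2}{1+\kappa q^2}.$$

Since $\alpha<2$, this is less than $1$ for $q\le2\kappa^{-1/4}$ when $\kappa$ is small. We choose a smooth $\tilde r$ that equals $r$ for $q\le\kappa^{-1/4}$ and satisfies $0<\tilde r'<\sqrt\omega$ everywhere.

For $s\in\mathbb R^S$ put $Y_s=\zeta\sum_js_j\chi_j^2$. Let $\mathbf E(s)$ be the vector of levels in $S$ after $U+\lambda_l/r^2$ is replaced by $U+Y_s+\lambda_l/\tilde r^2$. Let $\mathbf F$ be the vector of unperturbed levels.

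The perturbation $X=Y_s+\lambda_l(\tilde r^{-2}-r^{-2})$ is bounded, and its norm tends to zero with $\kappa$ and $s$. The Gaussian decay of the eigenfunctions gives $\|X\chi_i\|\le C(|s|+e^{-c/\sqrt\kappa})$. The spacings at fixed $l$ tend to $4$ as $\kappa\to0$. By the Kato–Temple inequality [14], first-order perturbation theory then has an error $O(\|X\chi_i\|^2)$. Thus

$$\mathbf E(s)=\mathbf F+As+O\big(|s|^2+e^{-c/\sqrt\kappa}\big).$$

We fix $\kappa$ so small that, with $\varrho=\kappa^{d+1}$,

$$\big|A^{-1}(\mathbf E(s)-\mathbf F)-s\big|\le\varrho/2\qquad\text{for }|s|\le\varrho.\tag{24}$$

Next we approximate $\mathbf E(s)$ by levels of operators (1), in three steps. At every step the levels are Lipschitz in $s$ with one common constant, by the min–max principle. Pointwise convergence is therefore uniform on $|s|\le\varrho$.

*First*, restrict $q$ to a large compact interval containing $[1,2]$, with Dirichlet conditions. The levels converge as the interval grows. Take $\tilde r$ as the new variable, and call it $r\in[r_-,r_+]$. With $h=d\tilde r/dq$, the eigenvalue equation becomes

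$$-\frac d{dr}\Big(h\frac{d\chi}{dr}\Big)=\frac\omega h\Big(E-U-Y_s-\frac{\lambda_l}{r^2}\Big)\chi.\tag{25}$$

*Second*, we use one-dimensional homogenization [15]. Since $\sqrt\omega/h>1$, there is a smooth $B(r)>0$ with $I_0(B)=\sqrt\omega/h$, where $I_0$ is the modified Bessel function. Define $\varphi>0$ and $V_s$ by

$$\varphi^2=\sqrt\omega\,\exp\big[B(r)\sin(r/\varepsilon)\big],\qquad V_s=U+Y_s+\frac{\varphi''}{\varphi}.$$

The substitution $u=\varphi\chi$ turns the radial Schrödinger equation for $V_s$ into (25), with both $h$ and $\omega/h$ replaced by $\varphi^2$. Its Prüfer equation is

$$\theta'=\varphi^{-2}\cos^2\theta+\varphi^2\Big(E-U-Y_s-\frac{\lambda_l}{r^2}\Big)\sin^2\theta .$$

As $\varepsilon\to0$ the coefficients remain bounded and converge weakly:

$$\varphi^{-2}\rightharpoonup\frac1h,\qquad\varphi^2\rightharpoonup\frac\omega h .$$

The angles are equicontinuous, and every limit solves the Prüfer equation of (25). So the angles converge uniformly. Since $\theta(r_+)$ is strictly increasing in $E$, the Dirichlet eigenvalues converge as well.

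*Third*, fix a small $\varepsilon$ and extend $U+\varphi''/\varphi$ to a function in $C_0^\infty(0,\infty)$. Add $\tau g(r)$, where $g\geq0$ is smooth, vanishes exactly on $[r_-,r_+]$, and equals $1$ near $0$ and near infinity. As $\tau\to\infty$, the levels increase to the Dirichlet levels on $[r_-,r_+]$. This holds because normalized functions of bounded energy are bounded in $H^1$ and lose their weight outside that interval. We take $\tau$ larger than all the levels in question.

We have obtained smooth potentials, depending continuously on $s$, whose levels $\mathbf E^*(s)$ satisfy

$$|A^{-1}(\mathbf E^*(s)-\mathbf E(s))|\le\varrho/4 .$$

Let $\mathbf e$ be any vector with $|A^{-1}(\mathbf e-\mathbf F)|\le\varrho/4$. By (24), the continuous map

$$s\mapsto s-A^{-1}\big(\mathbf E^*(s)-\mathbf e\big)$$

takes the ball $|s|\le\varrho$ into itself. Brouwer's theorem gives a fixed point, at which $\mathbf E^*(s)=\mathbf e$. Subtracting $\tau$ from the potential puts it in $C_0^\infty(0,\infty)$. Theorem 2 is proved.

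## VII. CONCLUSIONS

Central potentials can realize the rule $\alpha n+l$ to every finite depth if and only if $\alpha\le2$. The same threshold applies to exact degeneracy and to the mere ordering of the shells.

For the cluster problem this turns Koch's conclusion into a theorem. Every central potential violates the $3n+l$ order, and the $4n+l$ order, within a number of shells that does not depend on the potential. The proof in Sec. V uses compactness, and we obtain no numerical value for $N_0$. The theorem is compatible with near degeneracies confined to a few shells around the Fermi energy, as discussed in Ref. [3].

Below the threshold, no finite set of exact degeneracies singles out $n+l$ and $2n+l$ from the other rules. Theorem 2 also allows any splitting within the shells, provided it is small. With $\alpha=1/2$, for example, every finite segment of Madelung's sequence is the level order of a single smooth potential. The potentials constructed here depend on the number of shells and oscillate rapidly, and we do not propose them as models of atoms or clusters.
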